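\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\bias}{bias}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Szemer\'edi's Theorem with Random Differences\\ for Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $3\le k\le p$. We show that $Cn^{k-1}$ random common differences suffice to find a $k$-term progression in every subset of $\F_p^n$ of density $\alpha$ that is defined by boundedly many polynomials of bounded degree. The exponent is best possible, and $C$ depends neither on the number of polynomials nor on their degrees.
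\end{abstract}

How many random elements must a set $D$ have before every dense set contains a $k$-term arithmetic progression with common difference in $D$? In $\{1,\dots,N\}$, Frantzikinakis, Lesigne, and Wierdl~\cite{flw} conjecture that the answer is about $\log N$; see~\cite{dahia} for recent progress. In $\F_p^n$ more are needed. Altman~\cite{altman} for $k=3$, and Bri\"et~\cite{briet} in general, proved a lower bound of order $n^{k-1}$, since sharpened by Zheng~\cite{zheng} and by Altman and Tung~\cite{at}. This order of growth is believed to be correct~\cite{at}, although the upper bound of Bri\"et and Castro-Silva~\cite{bcs} is $p^{(1-2/k+o(1))n}$. All of the lower bounds come from varieties of degree $k-1$, and Altman and Tung show that these varieties can give nothing better. There are far more polynomials of degree $K\ge k$, and for sets defined by those a union bound gives only $O(n^K)$.

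We show here that polynomials of higher degree create no new obstruction. Our result falls short of the full conjecture, which concerns arbitrary sets. It establishes the conjectured bound for algebraic sets of every bounded complexity, with one constant for all of them, and shows that the random differences count their progressions correctly.

Fix a prime $p$ and an integer $3\le k\le p$, and put $G=\F_p^n$. Write $\Delta_hP(x)=P(x+h)-P(x)$. Following Tao and Ziegler~\cite{tz}, we call $P:G\to\R/\Z$ a {\em polynomial} of degree at most $K$ if all its $(K+1)$-fold differences vanish. We identify $\F_p$ with $\frac1p\Z/\Z$, so that ordinary polynomials over $\F_p$ are included. A function on $G$ has {\em complexity $(K,s)$} if it is a function of $s$ polynomials of degree at most $K$. The complexity of a set is that of its indicator. Put
\[
\Lambda_d(f_0,\dots,f_{k-1})=\E_{x\in G}\prod_{i=0}^{k-1}f_i(x+id),\qquad \Lambda_d(f)=\Lambda_d(f,\dots,f).
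\]
Throughout, $D$ is a list of $m$ independent uniform elements of $G$, counted with multiplicity. ``With high probability'' means with probability tending to $1$ as $n\to\infty$, all parameters other than $n$ and $m$ being fixed.

\begin{thm}\label{th:main}
Let $0<\epsilon\le1$ and $m\ge 100(\log p)\epsilon^{-2}n^{k-1}$. For every $K$ and $s$, with high probability
\[
\bigl|\E_{d\in D}\Lambda_d(f_0,\dots,f_{k-1})-\E_{d\in G}\Lambda_d(f_0,\dots,f_{k-1})\bigr|\le\epsilon
\]
for all complex functions $f_0,\dots,f_{k-1}$ of complexity $(K,s)$ that are bounded by $1$.
\end{thm}

By Szemer\'edi's theorem in $\F_p^n$~\cite{fk} and the usual averaging argument, for each $0<\alpha\le 1$ there is $0<c\le1$, depending only on $\alpha,k,p$, such that $\E_{d\in G}\Lambda_d(f)\ge c$ for every $f:G\to[0,1]$ of mean at least $\alpha/2$. In the three corollaries below we put
\[
C=1600\,c^{-2}\log p,\qquad \theta=\min(\alpha/2,\ c/4k),
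\]
and we assume $m\ge Cn^{k-1}$. A {\em $D$-progression} is a $k$-term progression whose common difference is a nonzero element of $D$. With high probability, the proportion of elements of $D$ equal to $0$ is less than $c/4$.

\begin{cor}\label{co:sz}
For every $K$ and $s$, the following holds with high probability. If $A\subset G$ has density at least $\alpha$, and differs in at most $\theta|G|$ points from a set of complexity $(K,s)$, then $A$ contains a $D$-progression.
\end{cor}

\begin{proof}
Let $A'$ be the approximating set. It has density at least $\alpha/2$, so Theorem~\ref{th:main} with $\epsilon=c/4$ gives $\E_{d\in D}\Lambda_d(1_{A'})\ge 3c/4$. For each $d$ we have $|\Lambda_d(1_A)-\Lambda_d(1_{A'})|\le k\theta\le c/4$. Thus $\E_{d\in D}\Lambda_d(1_A)\ge c/2$, which exceeds the contribution of $d=0$.
\end{proof}

For varieties, no bound on the number of equations is needed.

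\begin{cor}\label{co:var}
For every $K$, with high probability every set of density at least $\alpha$ that is the common zero set of a family of ordinary polynomials of degree at most $K$ contains a $D$-progression.
\end{cor}

\begin{proof}
Choose $s$ with $p^{-s}\le\theta$. The common zero set of $s$ random linear combinations of the equations contains the variety, and contains each other point with probability $p^{-s}$. So Corollary~\ref{co:sz} applies.
\end{proof}

The examples in \cite{altman,briet,at} are varieties, so for small $\alpha$ the exponent $k-1$ in these statements cannot be lowered. When $k=3$, the removal lemma of Fox and Lov\'asz~\cite{fox} allows $C$ to be polynomial in $1/\alpha$. This may be compared with the lower bound of order $\alpha^{-1}\log\alpha^{-1}$ proved in~\cite{at} for $p>k$.

Theorem~\ref{th:main} also says something about arbitrary sets: a counterexample to the conjecture would have to come from a function that is Gowers uniform of arbitrarily high order.

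\begin{cor}\label{co:unif}
For every $K$ and $\delta>0$, the following holds with high probability. If some $A\subset G$ of density at least $\alpha$ contains no $D$-progression, then there are functions $g_0,\dots,g_{k-1}$ bounded by $1$ with
\[
\min_i\|g_i\|_{U^{K+1}}\le\delta\qquad\text{and}\qquad|\E_{d\in D}\Lambda_d(g_0,\dots,g_{k-1})|\ge c/2k.
\]
\end{cor}

\begin{proof}
The inverse theorem of~\cite{tz} and the usual energy increment give a function $f:G\to[0,1]$ with the same mean as $1_A$, of complexity $(K,s)$ for some $s=s(p,K,\delta)$, such that $\|1_A-f\|_{U^{K+1}}\le\delta$. By Theorem~\ref{th:main}, $\E_{d\in D}\Lambda_d(f)\ge3c/4$, while $\E_{d\in D}\Lambda_d(1_A)\le c/4$. Now replace $f$ by $1_A$ in one argument at a time.
\end{proof}

We turn to the proof of Theorem~\ref{th:main}. As in the counting lemmas of higher-order Fourier analysis~\cite{gw,bfhhl}, we expand the $f_i$ in polynomial phases of high rank. The difficulty is that these polynomials are chosen after $D$. Each of them can degenerate along a positive proportion of $D$, and there may be so many that no element of $D$ is generic for all. We will show that, whatever its degree, a polynomial degenerates along at most about $4n^{k-1}$ elements of $D$. We will also show that the terms affected form a diagonal sum, whose total weight is controlled by Parseval's identity.

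We need two known results. Write $\chi(y)=e^{2\pi iy}$. The {\em bias} of a multilinear form $T:G^r\to\F_p$ is the mean of $\chi(T)$. It equals the probability that fixing the first $r-1$ arguments at random leaves the zero linear form. In particular it is nonnegative, and is unchanged when $T$ is multiplied by a nonzero scalar. If $P$ has degree at most $r$, with $r\ge1$, then $\partial^rP(h_1,\dots,h_r)=\Delta_{h_1}\cdots\Delta_{h_r}P$ is a symmetric multilinear form with values in $\F_p$. Repeated use of Cauchy--Schwarz gives
\begin{equation}\label{eq:weyl}
|\E_x\chi(P(x))|\le\bias(\partial^rP)^{1/2^r}.
\end{equation}
A polynomial of degree less than $p$ that vanishes at $0$ is an ordinary polynomial~\cite{tz}.

The first result is the polynomial regularity lemma, combined with the theorem that polynomials of high rank have small Gowers norm.

\begin{thm}[Tao--Ziegler~\cite{tz}; see also {\cite[\S2]{bfhhl}}]\label{th:reg}
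For all $K,s$ and every function $\delta:\Z_{>0}\to(0,1)$ there is $M_0$, independent of $n$, with the following property. Any $s$ polynomials of degree at most $K$ are functions of the members of an additive group $\Gamma$ of polynomials of degree at most $K$, all vanishing at $0$, such that $|\Gamma|\le M_0$ and
\[
\bias(\partial^{\deg P}P)\le\delta(|\Gamma|)\qquad\text{for every nonzero }P\in\Gamma.
\]
\end{thm}

\begin{thm}[Bhowmick--Lovett~\cite{bl}; see also \cite{janzer,milicevic}]\label{th:rank}
For all $r\ge2$ and $\eta>0$ there is $R$, independent of $n$, with the following property. Every $r$-linear form of bias at least $\eta$ is a sum of $R$ forms, each of which is the product of two multilinear forms in complementary nonempty sets of the variables.
\end{thm}

The next lemma bounds the number of degenerate directions. Counts of low-rank tensors also appear in~\cite{zheng,at}. Here we first restrict to subspaces of bounded dimension, which makes the coefficient of $n^t$ independent of $r$, $N$ and $\eta$.

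\begin{lem}\label{le:few}
For all $1\le t<p$, $r\ge1$, $N\ge1$ and $\eta>0$ there is $\delta>0$ such that the following holds with high probability. Let $T$ be a symmetric $(t+r)$-linear form on $G$ of bias at most $\delta$. For $1\le a\le N$, let $L^a_d$ be an $r$-linear form whose coefficients are ordinary polynomials in $d$ of degree less than $t$. Then
\[
Z=\{d\in G:\ \bias(T(d,\dots,d,\cdot)+L^a_d)\ge\eta\text{ for some }a\},
\]
where $d$ is repeated $t$ times, has density at most $\eta$ and contains at most $4n^t+\eta m$ elements of $D$.
\end{lem}

\begin{proof}
Let $w$ be a large integer, put $M=w^r$, and identify $\F_p^M$ with the space of $r$-linear forms on $\F_p^w$. For $r\ge2$, let $B\subset\F_p^M$ be the set of sums of $R$ products as in Theorem~\ref{th:rank}. Then $|B|\le(2^rp^{2w^{r-1}})^R$. For $r=1$, let $B=\{0\}$. In either case we can fix $w$, independently of $n$, so that
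\[
2N|B|\le p^{M/2}\qquad\text{and}\qquad p^{-M/2}\le 2/M\le\eta.
\]

Choose independent uniform vectors $h_{u,v}\in G$ for $1\le u\le r$ and $1\le v\le w$. For $I=(v_1,\dots,v_r)$ write $h_I=(h_{1,v_1},\dots,h_{r,v_r})$. Define maps $G\to\F_p^M$ by
\[
q(d)=(T(d,\dots,d,h_I))_I,\qquad \ell_a(d)=(L^a_d(h_I))_I.
\]
A decomposition into $R$ products survives linear substitutions in the variables, and a linear form of positive bias is zero. So $Z$ is contained in
\[
Z'=\{d\in G:\ q(d)+\ell_a(d)\in B\text{ for some }a\}.
\]

For nonzero $\lambda\in\F_p^M$, let $b_\lambda$ be the bias of the $t$-linear form $\sum_I\lambda_IT(d_1,\dots,d_t,h_I)$. Its expectation is the mean of $\chi(\sum_I\lambda_IT(d_1,\dots,d_t,h_I))$ over all the $d_i$ and $h_{u,v}$. Pick $J$ with $\lambda_J\ne0$, and fix the vectors $h_{u,v}$ that do not occur in $h_J$. Every term other than $\lambda_JT(d_1,\dots,d_t,h_J)$ then omits one of the $t+r$ remaining variables. Applying Cauchy--Schwarz once in each of these variables removes those terms, and gives $\E\, b_\lambda\le\delta^{1/2^{t+r}}$. If $\delta$ is small enough, we can therefore fix the $h_{u,v}$ so that
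\[
\sum_{\lambda\ne0}b_\lambda^{1/2^t}\le1.
\]
The form $\partial^t(\lambda\cdot(q+\ell_a))$ is $t!$ times the form defining $b_\lambda$, and $t!\neq0$ in $\F_p$. By \eqref{eq:weyl} and Fourier inversion, $q+\ell_a$ takes each value with probability at most $2p^{-M}$. Thus $Z'$ has density at most $2N|B|p^{-M}\le p^{-M/2}\le\eta$.

It remains to treat all such sets $Z'$ at once. The set $B$ is fixed, and there are at most $p^{(1+o(1))Mn^t}$ choices for $(q,\ell_1,\dots,\ell_N)$. A given set of density at most $p^{-M/2}$ contains $4n^t+2m/M$ or more elements of $D$ with probability at most
\[
2^mp^{-(M/2)(4n^t+2m/M)}\le p^{-2Mn^t}.
\]
A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\rho=n^{k-1}/m\le\epsilon^2/(100\log p)$. For a positive integer $g$, define $\eta(g)$ by
\[
\eta(g)^{1/2^K}=\epsilon/(160g^k).
\]
Choose $\delta(g)<\eta(g)$ small enough for Lemma~\ref{le:few} with $\eta=\eta(g)$ and $N=g^k$, for all $t\le k-1$ and $r\le K$. Let $M_0$ be given by Theorem~\ref{th:reg} for this function $\delta$ and for $ks$ polynomials. We assume that the conclusion of Lemma~\ref{le:few} holds for all these $t,r$ and all $g\le M_0$, as it does with high probability.

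We need one more property of $D$. Put $c_i=(-1)^i\binom{k-1}{i}$; these integers are nonzero modulo $p$. Let $\mathcal F$ be the class of functions
\[
\Phi(d)=\sum_{a=1}^{M_0^k}z_a\,\Lambda_d\bigl(\chi(c_0P+V_{a,0}),\dots,\chi(c_{k-1}P+V_{a,k-1})\bigr),
\]
where $|z_a|\le1$, and where $P$ and the $V_{a,i}$ are ordinary polynomials of degrees at most $k-1$ and $k-2$ respectively. Rounding the real and imaginary parts of the $z_a$ to multiples of $1/n$ changes $\Phi$ by $O(1/n)$. For large $n$, the number of rounded functions is at most
\[
p^{\binom{n+k-1}{k-1}+O(n^{k-2})}\le p^{n^{k-1}}.
\]
By Hoeffding's inequality, the means of a fixed $\Phi$ over $D$ and over $G$ differ by more than $\beta\|\Phi\|_\infty$ with probability at most $4e^{-m\beta^2/4}$. Take $\beta=(8\rho\log p)^{1/2}$. With high probability,
\begin{equation}\label{eq:low}
|\E_{d\in D}\Phi(d)-\E_{d\in G}\Phi(d)|\le\beta\|\Phi\|_\infty+O(1/n)\qquad\text{for all }\Phi\in\mathcal F,
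\end{equation}
and we assume this too.

Now let $f_0,\dots,f_{k-1}$ be given. Apply Theorem~\ref{th:reg} to the polynomials defining them, to get a group $\Gamma$. Write $\eta=\eta(|\Gamma|)$ and $\eta'=\eta^{1/2^K}$, and let $\Gamma_j$ be the subgroup of polynomials of degree at most $j$. Each $x\in G$ gives a character $P\mapsto\chi(P(x))$ of $\Gamma$, and $f_i$ is the pullback of a function $F_i$ on the dual group that is bounded by $1$. Expanding $F_i$ in characters gives
\[
f_i=\sum_{P\in\Gamma}a_i(P)\chi(P),\qquad\sum_{P\in\Gamma}|a_i(P)|^2\le1.
\]
For $X\subset\Gamma$, let $f_{i,X}$ be the part of this sum indexed by $X$. If $X$ is a coset of a subgroup, then the corresponding part of $F_i$ is an average of translates of $F_i$ with coefficients of modulus $1$. So $|f_{i,X}|\le1$ in that case. By \eqref{eq:weyl}, distinct phases $\chi(P)$ have inner product at most $\eta'\le1/|\Gamma|$ in absolute value. Hence
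\begin{equation}\label{eq:bessel}
\|f_{i,X}\|_2^2\le2\sum_{P\in X}|a_i(P)|^2.
\end{equation}

Substituting the expansions into $\Lambda_d$ gives one term for each tuple $(P_0,\dots,P_{k-1})\in\Gamma^k$. That term is $\prod_ia_i(P_i)\cdot\E_x\chi(Q_d(x))$, where by Newton's formula
\[
Q_d(x)=\sum_{i=0}^{k-1}P_i(x+id)=\sum_{t=0}^{k-1}\Delta_d^tU_t(x),\qquad U_t=\sum_{i=0}^{k-1}\binom itP_i\in\Gamma.
\]
The tuples in $\Gamma_{k-2}^k$ together contribute
\[
\Phi_0(d)=\Lambda_d(f_{0,\Gamma_{k-2}},\dots,f_{k-1,\Gamma_{k-2}}).
\]
For any other tuple, let $j\ge k-1$ be the largest degree of a $P_i$. Call the tuple {\em diagonal} if $U_0,\dots,U_{k-2}$ all lie in $\Gamma_{j-1}$. The map $\partial^j$ embeds $\Gamma_j/\Gamma_{j-1}$ in a vector space over $\F_p$. By binomial inversion, the tuple is diagonal exactly when it lies in $c_0\gamma\times\dots\times c_{k-1}\gamma$ for some nonzero $\gamma\in\Gamma_j/\Gamma_{j-1}$. We say that such a $\gamma$ has degree $j$. The diagonal tuples belonging to $\gamma$ together contribute
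\[
\Phi_\gamma(d)=\Lambda_d(f_{0,c_0\gamma},\dots,f_{k-1,c_{k-1}\gamma}).
\]
As $j$ and $\gamma$ vary, the cosets $c_0\gamma$ are pairwise disjoint, and so are the cosets $c_1\gamma$. Bounding the remaining $k-2$ functions by $1$ and using \eqref{eq:bessel}, we get
\begin{equation}\label{eq:sum}
\sum_\gamma\|\Phi_\gamma\|_\infty\le\sum_\gamma\|f_{0,c_0\gamma}\|_2\,\|f_{1,c_1\gamma}\|_2\le2.
\end{equation}
This bound does not depend on $\Gamma$.

The function $\Phi_0$ is bounded by $1$. It lies in $\mathcal F$, as does each $\Phi_\gamma$ with $\gamma$ of degree $k-1$. By \eqref{eq:low} and \eqref{eq:sum}, these functions contribute at most $3\beta+O(1/n)$ to the difference we are estimating. Let $\Psi(d)$ be the sum of all the remaining terms. These come from the non-diagonal tuples, and from the diagonal tuples with $j\ge k$. We show that $\Psi$ is small on average, both over $D$ and over $G$.

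For one of these tuples, let $r$ be the maximum of $\deg U_t-t$ over the $t$ with $U_t\ne0$, and let $\tau$ be the largest $t$ at which it is attained. If the tuple is not diagonal, then $\deg U_t=j$ for some $t\le k-2$. So $r\ge j-k+2\ge1$, and $\tau\le k-2$ because $\deg U_{k-1}\le j$. If the tuple is diagonal, then $U_{k-1}=P_{k-1}$ has degree $j\ge k$, and again $r\ge1$. In both cases $Q_d$ has degree at most $r$, and
\[
\partial^rQ_d=T(d,\dots,d,\cdot)+L_d,\qquad T=\partial^{\tau+r}U_\tau,
\]
where $d$ is repeated $\tau$ times and the coefficients of $L_d$ have degree less than $\tau$ in $d$. Since $U_\tau$ has degree exactly $\tau+r$, we have $\bias(T)\le\delta(|\Gamma|)$. Say that $d$ is {\em exceptional} for the tuple if $\bias(\partial^rQ_d)\ge\eta$. If $d$ is not exceptional, then by \eqref{eq:weyl} the term of the tuple is at most $\eta'$ in absolute value.

Suppose first that $\tau\le k-2$. If $\tau=0$, then $\partial^rQ_d=T$ and no $d$ is exceptional. Otherwise Lemma~\ref{le:few} shows that the exceptional $d$ make up a proportion at most $\eta+4n^{k-2}/m\le\eta+4/n$ of $D$, and at most $\eta$ of $G$. So the absolute value of each term with $\tau\le k-2$ has mean at most $2\eta'+4/n$, over $D$ and over $G$.

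The tuples with $\tau=k-1$ are diagonal. Those belonging to a given $\gamma$ of degree $j$ all have $r=j-k+1$, and they all have the same form $T=\partial^jP_{k-1}$. Only $L_d$ varies, and it has at most $|\Gamma|^k$ possibilities. Let $Z_\gamma$ be the set of $d$ that are exceptional for at least one of these tuples. A single application of Lemma~\ref{le:few} shows that $Z_\gamma$ makes up a proportion at most $4\rho+\eta$ of $D$, and at most $\eta$ of $G$.

For $d\in Z_\gamma$ we bound $|\Phi_\gamma(d)|$ by $\|\Phi_\gamma\|_\infty$. For $d\notin Z_\gamma$ we bound it term by term, and we do the same with the non-diagonal tuples. Using \eqref{eq:sum}, we find
\begin{align*}
\E_{d\in D}|\Psi(d)|&\le|\Gamma|^k(2\eta'+4/n)+2(4\rho+\eta),\\
\E_{d\in G}|\Psi(d)|&\le|\Gamma|^k(2\eta'+4/n)+2\eta.
\end{align*}
Altogether, the difference in the statement of the theorem is at most
\[
3\beta+8\rho+8|\Gamma|^k\eta'+O(1/n)\le0.85\epsilon+0.08\epsilon+0.05\epsilon+O(1/n).
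\]
The implied constant does not depend on the $f_i$, so this is at most $\epsilon$ for large $n$.
\end{proof}

\begin{rem}
For small $\epsilon$ and $K\ge k-1$, no list $D$ with $m<\binom{n+k-2}{k-1}$, random or not, satisfies the conclusion of Theorem~\ref{th:main}. This is the interpolation argument of Bri\"et and Rao~\cite{br}. Some nonzero form $P$ of degree $k-1$ vanishes on $D$, and with $f_i=\chi(c_iP)$ we have $\Lambda_d=\chi(\pm(k-1)!P(d))$. The mean of this function over $D$ is $1$, while its mean over $G$ is bounded away from $1$ in terms of $p$.
\end{rem}

\begin{question}
Let $\epsilon>0$. Are there $K$, $\delta$ and $C'$ such that, for $m\ge C'n^{k-1}$, with high probability $|\E_{d\in D}\Lambda_d(g_0,\dots,g_{k-1})|<\epsilon$ whenever the $g_i$ are bounded by $1$ and one of them has $U^{K+1}$ norm at most $\delta$? By Corollary~\ref{co:unif}, this would give the conjectured threshold for all sets. The order $K$ is allowed to depend on $\epsilon$.
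\end{question}

\begin{question}
What is the least constant $C$ for which Corollary~\ref{co:var} holds? In particular, is it the same for every $K\ge k-1$, or can equations of higher degree improve the leading constant in the lower bound of~\cite{at}?
\end{question}

\end{document}
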